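# Iterated magnitude homology from generators and relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterated magnitude homology is an invariant of strict higher categories and of categories enriched in metric spaces. We compute it in every degree for every free 2-category, and determine the homotopy type of the classifying space. The only departure from the cellular homology of the generators comes from *bubbles*, the non-identity endomorphisms of identity 1-cells. It follows that the iterated magnitude homology of a normed group, or of any 2-category without bubbles, is the derived functor of abelianization. We also prove Guetta's conjecture characterizing the free 2-categories whose homology agrees with their polygraphic homology. Finally we answer his question about low degrees: for every strict $\omega$-category the two theories agree up to degree 3, and in degree 4 bubbles account for the difference.

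## 1. Introduction

There are two classical ways to obtain the homology of a group. One can take the homology of its classifying space, or one can resolve the group by free groups and abelianize. The two agree because the classifying space of a free group is a graph, and for the same reason they agree for small categories. This agreement is what makes homology computable from generators and relations.

The first method extends readily to higher dimensions. Applying the nerve construction once for each direction of composition produces the classifying space of a strict $n$-category [2, 6]. Roff [18] combined this procedure with the magnitude homology of Hepworth–Willerton [13] and Leinster–Shulman [15]. Her *iterated magnitude homology* applies to strict $n$-categories, where it is the homology of the classifying space. It also applies to categories enriched in metric spaces, such as groups with a conjugation-invariant norm. She computes it in low degrees for enriched groups, and describes its behaviour under suspension.

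The second method meets an obstacle at once. The free 2-category on a single 2-cell $1_x\Rightarrow 1_x$ has classifying space $\mathbb{CP}^\infty$. This example, due to Ara and Maltsiniotis, motivates Guetta's comparison [11] between the homology of the classifying space and *polygraphic homology*, which is defined by abelianizing a free resolution [16]. The two theories coincide for monoids [14] and for categories [10]. For a general strict $\omega$-category they coincide in degrees 0 and 1 and can differ in degree 4; Guetta leaves degrees 2 and 3 open. He calls a non-identity 2-cell $1_x\Rightarrow1_x$ a *bubble*, and conjectures that the theories coincide on a free 2-category exactly when it has no bubbles. A bubble need not be a generator. It can be any closed string diagram, so finitely many generators may give infinitely many independent bubbles.

This paper determines the classifying space of every free 2-category $C$. The 2-cells $1_x\Rightarrow 1_x$ form a free commutative monoid, on a set $\Pi_x$ of *primes*. The classifying space is obtained from the 2-complex of generators by extending the spheres that represent the primes at each object $x$ to a $K(\mathbb Z\Pi_x,2)$. In particular,
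$$MH_{2m-1}(C)=0\quad\text{and}\quad MH_{2m}(C)\cong\mathbb Z\cdot\{\text{bubbles with exactly $m$ prime factors}\}\qquad(m\ge2),$$
while the first three groups are those of the 2-complex. We prove this with an arbitrary length attached to each generator, so that it serves the metric theory too.

The calculation has consequences for higher categories that are far from free. It shows that the iterated magnitude homology of any 2-category is computed by a free resolution, up to an explicit correction from bubbles. For categories enriched in posets or metric spaces there is no correction. This is a second-order counterpart of Asao and Ivanov's description of magnitude homology as a derived functor [4]. The calculation also proves Guetta's conjecture, settles degrees 2 and 3 for all strict $\omega$-categories, and identifies the discrepancy in degree 4. We do not obtain a formula for free $n$-categories with $n\ge3$. An example shows that bubbles alone cannot govern those.

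The proof rests on a small resolution built from string diagrams. When no generator has an empty source or target, this is the Squier complex of the theory of diagram groups [9]; pasting theorems such as Chanavat's [7] also exclude such generators. To allow them we use Delpeuch and Vicary's classification of planar diagrams [8], and a matching in the style of Anick [1] and Brown [5]. The new ingredient is the treatment of closed components, in whose presence the natural rewriting system fails to terminate. Closed components play a comparable role in Steinebrunner's work on the one-dimensional bordism category [20].

**The structure of the paper.** Section 2 sets up iterated magnitude homology in a form covering both 2-categories and metric enrichments, and Section 3 collects what we need about string diagrams. The main theorem is proved in Section 4, apart from one exactness statement which is deferred to Appendix A. Section 5 applies it to arbitrary 2-categories, and Section 6 to strict $\omega$-categories.

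## 2. Normed 2-categories

**Conventions.** All higher categories are small and strict. We compose in diagrammatic order, writing $\phi\cdot\psi$ for vertical and $\phi\otimes\psi$ for horizontal composition of 2-cells. The classifying space of $C$ is $\mathbb BC$, and $C_{\le n}$ is the $n$-category formed by its cells of dimension at most $n$.

**Definition 2.1.** A **norm** on a 2-category assigns to each 2-cell a **length** $|\phi|\in[0,\infty)$, so that identities have length 0 and both $|\phi\cdot\psi|$ and $|\phi\otimes\psi|$ are at most $|\phi|+|\psi|$. Maps of normed 2-categories are 2-functors that do not increase length. We put $\epsilon(\phi)=1$ if $|\phi|=0$, and $\epsilon(\phi)=0$ otherwise.

This is a second-order version of the filtered-set-enriched categories of Asao [3].

**Example 2.2.** Every 2-category has the **trivial norm**, in which all lengths are 0. A category enriched in generalized metric spaces is a normed 2-category with one 2-cell $f\Rightarrow g$, of length $d(f,g)$, whenever this distance is finite. Groups with a conjugation-invariant norm are one-object examples.

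**Definition 2.3.** A **$(p,q)$-grid** in $C$ consists of objects $x_0,\dots,x_p$ and, for each $i$, a string of $q$ composable arrows in $C(x_{i-1},x_i)$. Its length is the sum of the lengths of its $pq$ entries. The grids form a bisimplicial set, the double nerve. Let $MC^\ell(C)$ be the total complex spanned by the grids of length $\ell$, where a face of smaller length is counted as zero. Its homology is the **iterated magnitude homology** $MH^\ell_\bullet(C)$.

By the Eilenberg–Zilber theorem this agrees with Roff's definition in both cases of Example 2.2 ([18], Definition 5.2 and Proposition 7.9). For the trivial norm we omit $\ell$; then $MH_\bullet(C)=H_\bullet(\mathbb BC)$.

**Definition 2.4.** The **abelianization** of $C$ is the length-graded complex $\lambda_2C\to\lambda_1C\to\lambda_0C$ defined as follows.

- $\lambda_0C$ is free on the objects, in length 0.
- $\lambda_1C$ is generated by the 1-cells, in length 0, subject to $[fg]=[f]+[g]$.
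- $\lambda_2^\ell C$ is generated by the 2-cells of length $\ell$. Whenever $\chi$ is $\phi\cdot\psi$ or $\phi\otimes\psi$ with $|\phi|+|\psi|=\ell$, we impose $[\chi]=\epsilon(\psi)[\phi]+\epsilon(\phi)[\psi]$, reading $[\chi]$ as 0 if $|\chi|<\ell$.

The differential is target minus source in length 0, and zero in other lengths.

With suitable signs, projection onto the grids of sizes $(0,0)$, $(1,0)$ and $(1,1)$ is a natural chain map
$$\pi\colon MC(C)\to\lambda C.$$

**Definition 2.5.** A **scalar** at an object $x$ is a 2-cell $1_x\Rightarrow1_x$, and a **bubble** is a non-identity scalar. The scalars at $x$ form a commutative monoid $E_x$. They make up a sub-2-category $\Sigma^2E_x$ with one object and one 1-cell.

The classifying space of $\Sigma^2E_x$ is $K(E_x^{\rm gp},2)$, where $E_x^{\rm gp}$ is the group completion.

## 3. String diagrams

**Definition 3.1.** A (normed) **computad** $P$ consists of a directed graph $(P_0,P_1)$ and a set $P_2$ of **generators** $r\colon s(r)\Rightarrow t(r)$, each with a length. Here $s(r)$ and $t(r)$ are parallel paths, and either or both may be empty.

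The free 2-category on $P$ has the paths as its 1-cells [21]. To describe its 2-cells, call an expression $urv$, with $u,v$ paths, a **move** from $us(r)v$ to $ut(r)v$. A **diagram** is a composable sequence of moves. Every expression $urvr'w$ gives a **right exchange**
$$\big(u\,r\,v\,s(r')\,w,\ \ u\,t(r)\,v\,r'\,w\big)\ \longrightarrow\ \big(u\,s(r)\,v\,r'\,w,\ \ u\,r\,v\,t(r')\,w\big).$$
It applies to two consecutive moves exactly when the second **lies to the right** of the first, meaning that its input begins at or beyond the point where the output of the first ends. The 2-cells are the classes of diagrams under the equivalence relation that right exchanges generate. The length of a 2-cell is the sum of the lengths of its moves. A normed 2-category of this form is called **free**, and a diagram admitting no right exchange is called **normal**.

Draw a diagram in a rectangle, with time running upwards. The moves become **nodes**, the edges of the paths become **wires**, and the gaps between and beside those edges assemble into **regions**. Exchanges preserve all three. A connected component is **closed** if none of its wires reaches the boundary, and a diagram is **grounded** if it has no closed component. A nonempty connected diagram $1_x\Rightarrow1_x$ is a **closed connected** diagram; its **inner regions** are those that do not meet the boundary.

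A scalar can be inserted at any gap. By the interchange law, the resulting 2-cell depends only on the region containing that gap. Delpeuch and Vicary show that a diagram is determined up to equivalence by its components and the way they are nested in regions (its *structural tree*). We use their result in the following form.

**Theorem 3.2** ([8]). *In a free 2-category:*

1. *Every 2-cell is obtained in exactly one way by inserting a scalar into each region of a grounded 2-cell.*
2. *$E_x$ is the free commutative monoid on a set $\Pi_x$ of **primes**. The primes are the scalars obtained from a closed connected 2-cell by inserting a scalar into each inner region, and each prime arises so in exactly one way.*

Right exchanges need not terminate, since two closed components can orbit one another for ever. The next lemma, which refines the termination theorem of [8], says that nothing else can go wrong.

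**Lemma 3.3.** *In an infinite sequence of right exchanges, suppose the nodes $v$ and $p$ are exchanged infinitely often. Then they lie in distinct closed components, and every node of the one is exchanged infinitely often with every node of the other.*

*Proof.* Let $e$ be a wire leaving $p$ upwards. It does not end at $v$, since nodes joined by a wire are never exchanged. When $v$ passes from below $p$ to above it, it arrives on the left of $e$. When it next passes below $p$, it must start from the right of $e$. It cannot change sides while it stays between the two ends of $e$. Hence $e$ ends at a node $q$, and $v$ is exchanged with $q$ infinitely often.

The same holds for wires entering $p$. So the component of $p$ is closed, does not contain $v$, and consists of nodes exchanged infinitely often with $v$. Now interchange the roles of the two components. ∎

**Lemma 3.4.**

1. *A diagram with at most one closed component is equivalent to a unique normal diagram, and can be carried to it by right exchanges.*
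2. *If a normal diagram has exactly one closed component, then the nodes of that component are consecutive and form a whiskered normal closed connected diagram $ucv$.*

*Proof.* For (1), right exchanges terminate by Lemma 3.3. Two exchanges that overlap involve three moves, each to the right of the last. These come from one expression containing three generators, and both exchanges can be continued to the diagram performing them in the reverse order. Newman's lemma gives uniqueness.

For (2), Theorem 3.2 shows that the diagram is equivalent to a grounded one with a closed connected 2-cell $c$ inserted. Treat $c$ as a single new generator and normalize. Then replace that generator by the normal diagram of $c$. The result is normal, so by (1) it is the diagram we began with. ∎

## 4. Magnitude homology of free 2-categories

Throughout this section $C$ is the free normed 2-category on a computad $P$.

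**Theorem 4.1.**

1. *The complex $\lambda C$ is $\mathbb ZP_2\to\mathbb ZP_1\to\mathbb ZP_0$, and $\pi$ induces isomorphisms $MH^\ell_k(C)\cong H_k(\lambda^\ell C)$ for $k\le2$.*
2. *For $k\geq 3$ the inclusions induce an isomorphism*
$$\bigoplus_x MH_k^\ell(\Sigma^2E_x)\xrightarrow{\ \cong\ }MH^\ell_k(C).$$
*This group vanishes if $k$ is odd. If $k=2m$, it is free abelian on the bubbles of length $\ell$ with exactly $m$ prime factors, counted with multiplicity.*

Now forget the norm. Let $|P|$ be the 2-complex with one cell for each element of $P_0$, $P_1$ and $P_2$.

**Corollary 4.2.** *The space $\mathbb BC$ is a homotopy pushout of*
$$|P|\ \longleftarrow\ \coprod_x\ \bigvee_{b\in\Pi_x}S^2\ \longrightarrow\ \coprod_xK(\mathbb Z\Pi_x,2).$$
*In particular, $\mathbb BC\simeq|P|$ if $C$ has no bubbles.*

**Example 4.3.** Take one object, one edge $a$, and two generators $1\Rightarrow a$. There are no bubbles, so $\mathbb BC\simeq S^2$. If one generator is reversed then $|P|$ is still a sphere, but the composite $1\Rightarrow a\Rightarrow1$ is now a prime. It is the only one, and $\mathbb BC\simeq\mathbb{CP}^\infty$.

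To prove the theorem we resolve the trivial module over the category $\mathcal A=\coprod_{x,y}C(x,y)$, compatibly with horizontal composition. The trivial module $\mathbb Z_\epsilon$ has value $\mathbb Z$ at every path, with $\phi$ acting by $\epsilon(\phi)$.

A generator with empty source and target is itself a prime; we call it a *scalar generator*. Introduce the following **letters**:

- each edge, in degree 0;
- each non-scalar generator $r$, in degree 1;
- a loop $z_b$ at $x$ for each $b\in\Pi_x$, in degree 1;
- a loop $y_b$ at $x$ for each $b\in\Pi_x$ that is not a generator, in degree 2.

The letters $z_b$ and $y_b$ have length $|b|$. Let $\mathcal T$ be the graded linear category on $P_0$ generated by the letters, subject only to the condition that the $z_b$ at each object $x$ generate an exterior algebra $\Lambda_x$. It has a basis of words. We regard each move as a word, writing $z_r$ for $r$ when $r$ is scalar. Every word $w$ has a target path $t(w)$, obtained by replacing each $r$ by $t(r)$ and deleting each $z_b$ and $y_b$.

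Let $\mathcal K$ be the free abelian group on the pairs $(w;\phi)$, where $w$ is a basis word and $\phi$ is a 2-cell with source $t(w)$. Write $\mathcal K(u)$ for the part in which $\phi$ has target $u$. Vertical composition makes $\mathcal K$ a free $\mathcal A$-module, and horizontal composition gives it a product
$$(w;\phi)(w';\phi')=(ww';\phi\otimes\phi').$$

For each prime $b$, fix a diagram $m_1,\dots,m_n$ by inserting scalars into the normal diagram of the underlying closed connected 2-cell. Let $d$ be the $\mathcal A$-linear derivation of $\mathcal K$ that vanishes on edges and satisfies
$$\begin{aligned}
d(r;1)&=\epsilon(r)\,(t(r);1)-(s(r);r),\\
d(z_b;1)&=\epsilon(b)\,(1_x;1)-(1_x;b),\\
d(y_b;1)&=\sum_{i=1}^n\epsilon(m_1\cdots m_{i-1})\,(m_i;\,m_{i+1}\cdots m_n)-(z_b;1).
\end{aligned}$$
It respects the exterior relations, and it preserves total length. The differential of the sum in the last line telescopes to $d(z_b;1)$, so $d^2=0$. There is a multiplicative augmentation $\mathcal K\to\mathbb Z_\epsilon$, sending $(w;\phi)$ to $\epsilon(\phi)$ if $w$ is a path and to 0 otherwise.

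The next statement is the technical heart of the paper. Its proof is in Appendix A.

**Proposition 4.4.** *For every path $u$, the augmentation $\mathcal K(u)\to\mathbb Z$ is a quasi-isomorphism.*

*Proof of Theorem 4.1.* (1) The generators span $\lambda_2C$. They are independent, because sending a diagram to the sum of its nodes, each weighted by the product of $\epsilon$ over the other nodes, respects the relations. Likewise $\lambda_1C=\mathbb ZP_1$.

The free category $C_{\le1}$ has the homology of its graph. The quotient $MC(C)/MC(C_{\le1})$ involves only grids with $p,q\geq1$, so its homology vanishes in degrees 0 and 1 and is $\lambda_2C$ in degree 2. The long exact sequence of the pair gives the claim.

(2) Let $\mathcal A_p$ be the category of horizontally composable $p$-tuples of 1-cells and 2-cells. Lengths add in $C$, so the $p$th column of the double complex of grids is the bar complex $B(\mathbb Z_\epsilon,\mathcal A_p,\mathbb Z_\epsilon)$.

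Let $\mathcal K_p$ be the $p$th tensor power of $\mathcal K$ over $P_0$. By Proposition 4.4 and the Künneth theorem, it is a free resolution of $\mathbb Z_\epsilon$ over $\mathcal A_p$. The product, units and augmentation of $\mathcal K$ make $p\mapsto\mathcal K_p$ simplicial. Hence we have quasi-isomorphisms, simplicial in $p$,
$$B(\mathbb Z_\epsilon,\mathcal A_p,\mathbb Z_\epsilon)\longleftarrow B(\mathcal K_p,\mathcal A_p,\mathbb Z_\epsilon)\longrightarrow\mathcal K_p\otimes_{\mathcal A_p}\mathbb Z_\epsilon=\mathcal T^{\otimes p}.$$
Thus $MC(C)$ is quasi-isomorphic to the bar complex of the differential graded category $\mathcal T=\mathcal K\otimes_{\mathcal A}\mathbb Z_\epsilon$, augmented by sending every path to 1. In $\mathcal T$ we have $dz_b=0$, and $dy_b$ is $-z_b$ plus a combination of moves of $b$.

The same construction applies to $\Sigma^2E_x$, which is free on $\Pi_x$. Its inclusion into $C$ corresponds to the inclusion $\Lambda_x\subseteq\mathcal T$.

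Filter the bar complex by internal degree. Ignoring its differential, $\mathcal T$ is obtained from $\Lambda=\coprod_x\Lambda_x$ by freely adjoining the span $V$ of the remaining letters. So it is free over $\Lambda$, and there is an exact sequence of bimodules
$$0\to\mathcal T\otimes V\otimes\mathcal T\to\mathcal T\otimes_\Lambda\mathcal T\to\mathcal T\to0.$$
The first page of the spectral sequence therefore consists of:

- the homology of the graph, in total degrees 0 and 1;
- a class in total degree 2 for each letter $r$, and a class in total degree 3 for each letter $y_b$, all in bar degree 1;
- the groups $\mathrm{Tor}_m^{\Lambda_x}(\mathbb Z,\mathbb Z)$ for $m\geq1$, in bar degree $m$ and total degree $2m$.

The last group is the $m$th divided power of $\mathbb Z\Pi_x$. It has a basis indexed by the monomials of degree $m$ in the primes.

The next differential sends $y_b$ to $-z_b$ plus a combination of classes of generators. Since $b$ is not a generator, this differential is injective on the span of the $y_b$. The second page thus vanishes in odd total degrees $\geq3$. In total degree $2m\ge4$ it is $\bigoplus_x\mathrm{Tor}^{\Lambda_x}_m(\mathbb Z,\mathbb Z)$, which therefore survives. This is also the homology of $\coprod_x\Sigma^2E_x$ in degree $2m$. ∎

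*Proof of Corollary 4.2.* The generators define a map $|P|\to\mathbb BC$, which is an isomorphism on fundamental groupoids by the usual presentations. We may assume that $|P|$ is connected. Its universal cover is $|\tilde P|$ for a computad $\tilde P$; let $\tilde C$ be the corresponding free 2-category. Diagrams lift uniquely once one object has been lifted. So $\mathbb B\tilde C$ is the universal cover of $\mathbb BC$, and $E_{\tilde x}\cong E_x$ for every lift $\tilde x$ of $x$.

By Theorem 4.1(1) for $\tilde C$ and the Hurewicz theorem, $|P|\to\mathbb BC$ is an isomorphism on $\pi_2$. The sphere representing each prime therefore lifts, up to homotopy, to $|P|$. This defines the pushout, together with a map from it to $\mathbb BC$. That map is an isomorphism on $\pi_1$, and by Theorem 4.1 it is a homology isomorphism on universal covers. ∎

## 5. Free resolutions

Now let $C$ be an arbitrary normed 2-category.

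**Definition 5.1.** A **free resolution** of $C$ is an augmented simplicial object $C_\bullet\to C$ in which every $C_n$ is free and has the same objects as $C$. We require the augmentation to induce quasi-isomorphisms on the simplicial abelian groups spanned by the $(p,q)$-grids of length $\ell$, and on those spanned by the scalars at $x$ of length $\ell$, for all $p,q,x,\ell$. As before, an operator that lowers length acts as zero.

Free resolutions exist. Every normed 2-category has an underlying computad, whose edges are its 1-cells and whose generators $u\Rightarrow v$ are the 2-cells between the composites of $u$ and $v$. The associated cotriple resolution acquires an extra degeneracy on underlying computads. The groups in Definition 5.1 are functors of the underlying computad, so the conditions hold.

**Theorem 5.2.** *Let $C_\bullet\to C$ be a free resolution, and let $Q^\ell_\bullet$ be the homology of the total complex of $\lambda^\ell C_\bullet$.*

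1. *If $C$ has no bubbles, then $MH_k^\ell(C)\cong Q_k^\ell$ for all $k$ and $\ell$.*
2. *If $C$ and $C_\bullet$ carry the trivial norm, then $MH_k(C)\cong Q_k$ for $k\le2$, and there is an exact sequence*
$$\cdots\to Q_{k+1}\to\bigoplus_xH_k\big(K(E_x^{\rm gp},2)\big)\to MH_k(C)\to Q_k\to\cdots\to MH_3(C)\to Q_3\to0.$$

*Proof.* For free $D$, let $\Phi(D)$ be the homotopy fibre of $\pi\colon MC(D)\to\lambda D$. Theorem 4.1 says that the natural map
$$\bigoplus_x\Phi(\Sigma^2E_x(D))\to\Phi(D)$$
is a quasi-isomorphism. Apply this to each $C_n$ and take total complexes.

By Definition 5.1, the total complex of $MC(C_\bullet)$ is quasi-isomorphic to $MC(C)$. Writing $E_\bullet=E_x(C_\bullet)$, the total complex of $MC(\Sigma^2E_\bullet)$ is likewise quasi-isomorphic to $MC(\Sigma^2E_x)$, by the Künneth theorem. So the fibre of $MC(C)\to\operatorname{Tot}\lambda C_\bullet$ is the sum over $x$ of the fibres of
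$$MC(\Sigma^2E_x)\to\mathbb Z\oplus(I/I^2)[2].\tag{$*$}$$
Here $I$ is the kernel of the augmentation $\epsilon$ on the length-graded simplicial ring $\mathbb Z[E_\bullet]$.

In case (1), this ring is levelwise polynomial and weakly equivalent to $\mathbb Z$. Then $I/I^2$ computes the cotangent complex of $\mathbb Z$ over itself [17], so it is acyclic. Thus $(*)$ is a quasi-isomorphism.

In case (2), $I/I^2=E_\bullet^{\rm gp}$. Group completion does not change the classifying space of a commutative monoid, so $E_\bullet^{\rm gp}\simeq E_x^{\rm gp}$. The map $(*)$ is then an isomorphism on homology in degrees at most 2. Its fibre has the homology of $K(E_x^{\rm gp},2)$ in degrees at least 3, and no other homology. ∎

**Example 5.3.** A category enriched in metric spaces or preorders has no bubbles, so part (1) always applies to it. For a group $G$ with a conjugation-invariant norm and $\ell>0$, it says that
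$$MH_k^\ell(G)\cong H_{k-2}\big(\mathbb Z\cdot\{\text{generators of length $\ell$ in }C_\bullet\}\big)$$
for every free resolution $C_\bullet$ of $G$. The cases $k\le2$ are those computed in Theorem 7.11 of [18]. In particular, the conjugacy classes of indecomposable elements found there are the zeroth term of a sequence of derived functors.

## 6. Magnitude homology of strict $\omega$-categories

**Conventions.** In this section norms are trivial, except in the proof of Lemma 6.3. The iterated magnitude homology of an $n$-category ([18], Definition 8.1) is the total homology of its $n$-fold nerve, whose elements are arrays of composable $n$-cells. We write $\lambda_nC$ for the abelian group generated by the $n$-cells, subject to $[a\circ b]=[a]+[b]$ for all compositions $\circ$. If $C$ is free on a polygraph, then $\lambda_nC$ is free on the generating $n$-cells.

**Lemma 6.1.** *For any $\omega$-category $C$, the group $MH_k(C_{\le n},C_{\le n-1})$ vanishes for $k<n$ and is $\lambda_nC$ for $k=n$.*

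*Proof.* An array of size $(p_1,\dots,p_n)$ lies in $C_{\le n-1}$ unless every $p_i\geq1$. So the relative complex starts in degree $n$, where it is spanned by the non-identity $n$-cells. In degree $n+1$ it is spanned by composable pairs, whose boundaries are the defining relations of $\lambda_nC$. ∎

We may therefore define $MH_k(C)=MH_k(C_{\le n})$ for any $n>k$. By Ara and Maltsiniotis [2], this is naturally isomorphic to the homology of the Street nerve. The filtration by the $C_{\le n}$ gives a spectral sequence with
$$E^1_{n,j}=MH_{n+j}(C_{\le n},C_{\le n-1}),$$
whose bottom row is $\lambda C$.

We use the following facts from [11]. Every $\omega$-category $C$ has a *polygraphic resolution* $F\to C$. Here $F$ is free, the map is surjective on objects, and every cell between the images of two parallel cells lifts to a cell between them. Such a map induces an isomorphism on the homology of the nerve. The **polygraphic homology** of $C$ is $H^{\rm pol}_\bullet(C)=H_\bullet(\lambda F)$.

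Guetta's **comparison map** $MH_\bullet(C)\to H_\bullet^{\rm pol}(C)$ is induced by a natural chain map to $\lambda F$, and it is an isomorphism for the globes and their boundaries. By naturality it agrees, up to sign, with the edge map of the spectral sequence for $F$. An $\omega$-category is **homologically coherent** if the comparison map is an isomorphism in every degree.

Write $\Gamma(A)=H_4(K(A,2))$ for Whitehead's quadratic functor.

**Theorem 6.2.**

1. *A free 2-category is homologically coherent if and only if it has no bubbles.*
2. *For every strict $\omega$-category $C$, the comparison map $MH_k(C)\to H_k^{\rm pol}(C)$ is an isomorphism for $k\le3$.*
3. *For every strict $\omega$-category $C$ there is an exact sequence*
$$\bigoplus_x\Gamma(E_x^{\rm gp})\to MH_4(C)\to H_4^{\rm pol}(C)\to0.$$

The proof needs one further calculation. It uses Theorem 4.1 with a nontrivial norm, even though no norm appears in the statement.

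**Lemma 6.3.** *If $F$ is free, then $MH_4(F_{\le3},F_{\le2})=0$.*

*Proof.* Let $G$ be obtained from $F_{\le2}$ by adjoining, for each generating 3-cell $A$, a generating 2-cell parallel to the source of $A$. Give the new generators length 1 and the old ones length 0. A 2-cell $\phi$ of length 1 in $G$ is a generating 3-cell in context. It has a source $s\phi$ and a target $t\phi$ among the 2-cells of $F$.

Under composition along 2-cells, the 3-cells of $F$ form the category generated by these $\phi$, subject to the relations
$$(\phi\cdot s\psi)\,;\,(t\phi\cdot\psi)=(s\phi\cdot\psi)\,;\,(\phi\cdot t\psi).\tag{$**$}$$
Indeed, the category so presented inherits the other two compositions from $G$, and has the universal property of $F_{\le3}$.

Filter the triple nerve by *weight*, the total number of generating 3-cells in an array. Weight 0 is the nerve of $F_{\le2}$, so it suffices to show that the graded pieces of positive weight have no homology in degree 4. Take homology first in the third direction. This gives the groups $\mathrm{Tor}_j$ of the trivial graded module over the category $\mathcal D_{p,q}$ of $(p,q)$-grids of 2-cells and 3-cells. In positive weight we must have $j,p,q\ge1$. So total degree 4 arises only from $j=1$ with $p+q=3$, and from $j=2$ with $p=q=1$.

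The group $\mathrm{Tor}_1$ is free on the indecomposable arrows of $\mathcal D_{p,q}$, which are the grids of length 1 in $G$. Thus the row $j=1$ is $MC^1(G)$. Its homology in degree 3 vanishes by Theorem 4.1.

For $p=q=1$, the group $\mathrm{Tor}_2$ is spanned by the classes of the relations $(**)$. Each is the image, under vertical composition, of the class of the commuting square formed by $\phi$ and $\psi$ in $\mathcal D_{1,2}$. The two outer faces vanish on that class, since they lower the weight. So each relation is a boundary. ∎

*Proof of Theorem 6.2.* A free 2-category is its own polygraphic resolution, and has no polygraphic homology above degree 2. Part (1) is therefore immediate from Theorem 4.1.

For the rest, take a polygraphic resolution $F\to C$ and consider the terms $E^1_{n,j}$ for $F$ with $j>0$. They vanish for $n\le1$, because a free category has the homology of a graph. Also $E^1_{2,j}=MH_{2+j}(F_{\le2})$, so Theorem 4.1 gives
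$$E^1_{2,1}=0,\qquad E^1_{2,2}=\bigoplus_x\Gamma(E_x(F)^{\rm gp}).$$
Finally $E^1_{3,1}=0$ by Lemma 6.3.

There are thus no terms above the bottom row in total degree at most 3, and $E^1_{2,2}$ is the only one in total degree 4. This proves (2), and gives the exact sequence in (3) with the scalars of $F$ in place of those of $C$. Every object and every scalar of $C$ lifts to $F$, and $\Gamma$ preserves surjections. Hence both choices of scalars have the same image in $MH_4(C)$. ∎

In particular, for an $\omega$-category without bubbles the comparison map is an isomorphism up to degree 4. This bound is sharp, and part (1) does not extend to free 3-categories. The example below exploits generating cells whose sources are whiskered, a source of other pathologies in Henry's work [12].

**Example 6.4.** Let $C$ be the free 3-category with objects $0,1,2,3$ and the following generators:

- edges $g,g'\colon0\to1$, $\ f\colon1\to2$, and $h,h'\colon2\to3$;
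- 2-cells $\alpha,\alpha'\colon g\Rightarrow g'$ and $\beta,\beta'\colon h\Rightarrow h'$;
- 3-cells $\alpha f\Rrightarrow\alpha'f$ and $f\beta\Rrightarrow f\beta'$.

It is finite and has no non-identity endomorphism in any dimension. The homs $C(0,1)$ and $C(2,3)$ have the homotopy type of a circle, and $C(1,2)$ is a point. The homs $C(0,2)$ and $C(1,3)$ are 2-globes, and by $(**)$ the hom $C(0,3)$ is their product. These last three are contractible.

Filtering the nerve by its first index gives a spectral sequence whose $(p,j)$ term is
$$\bigoplus_{x_0<\dots<x_p}H_j\big(\mathbb BC(x_0,x_1)\times\dots\times\mathbb BC(x_{p-1},x_p)\big).$$
The only term with $j\geq2$ is $H_2(S^1\times S^1)$, at $p=3$, and it survives. So $MH_5(C)\cong\mathbb Z$, whereas $H_5^{\rm pol}(C)=0$.

## Appendix A. Proof of Proposition 4.4

The plan is to separate the scalars in a basis element of $\mathcal K$ from the structure that carries them. The scalars will contribute Koszul complexes, and the remaining structures will cancel in pairs.

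Let $c$ be a closed connected 2-cell with at least two nodes. Write its normal diagram as a first move $r_c$ followed by a diagram $c'$. Then $r_c$ is a non-scalar generator with empty source, and $c'$ is nonempty and grounded.

A **frame** is a pair $(w,\psi)$, where

- $w$ is a composable word in edges, non-scalar generators and symbols $y_c$, for $c$ as above;
- $\psi$ is a grounded 2-cell with source $t(w)$.

We always represent $\psi$ by its normal diagram. The letters of $w$ other than edges are **active**. The **size** of the frame is its number of nodes, counting those of $c$ for each $y_c$. Its **regions** are those of $\psi$ together with the inner regions of its letters $y_c$.

Each active letter determines at most one **face** of the frame.

- For a letter $r$, replace $r$ by $s(r)$ and put the corresponding move in front of $\psi$. This face exists only if the resulting 2-cell is grounded.
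- For a letter $y_c$, replace $y_c$ by $r_c$ and put $c'$, suitably whiskered, in front of $\psi$.

By Theorem 3.2, a basis element of $\mathcal K$ consists of a frame, an exterior monomial in the $z_b$ at each gap of $w$, and a scalar in each region. Let $M_1$ be the sum of the groups $\mathbb Z\Pi_x$ over the gaps of $w$, and $M_0$ their sum over the regions, where $x$ is the object labelling the gap or region. Each gap lies in a region, which gives a map $M_1\to M_0$. The basis elements with a given frame span its Koszul complex
$$\mathrm{Kos}(w,\psi)=\Lambda(M_1)\otimes\mathrm{Sym}(M_0).$$
Passing to a face carries gaps to gaps and regions to regions, and so induces a map of Koszul complexes.

**Lemma A.1.** *The map of Koszul complexes induced by any face is a quasi-isomorphism.*

*Proof.* The Koszul complex of an identity map resolves $\mathbb Z$. So it suffices to show that $M_1\to M_0$ changes only by adding or removing such a summand.

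For a letter $y_c$, the gaps are unchanged, and the inner regions of $c$ become regions of the new 2-cell. The map is an isomorphism.

For a letter $r$ with nonempty source, each gap inside $s(r)$ is a new gap lying in a new region of its own. This adds an identity summand.

For a letter $r$ with empty source, the two gaps beside $r$ are merged, and so are their regions. Those regions are distinct. Otherwise a path joining the two gaps within a region would close up beneath $r$ to a curve separating $r$ from the boundary, and the face would not exist. So an identity summand is removed. ∎

**Lemma A.2.** *The frames of positive size can be divided into pairs, each consisting of an **upper** frame and its face at the last active letter, with the following property. There is no infinite sequence $\tau_0,\sigma_0,\tau_1,\sigma_1,\dots$ in which $\sigma_i$ is the upper partner of $\tau_i$, and $\tau_{i+1}$ is a face of $\sigma_i$ at an active letter other than the last.*

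*Proof.* Call $(w,\psi)$ *extendable* if $\psi$ has a first move and this move lies to the right of every active letter. Pair such a frame with the upper frame obtained by transferring that move into $w$. Since $\psi$ is normal, the upper frames obtained in this way are exactly the non-extendable ones whose last active letter is a generator at which the face exists.

The remaining frames of positive size are non-extendable, and their last active letter is either some $y_c$ or a generator $r$ at which there is no face. In the second case, $r$ followed by $\psi$ is a normal diagram with exactly one closed component, which contains its first node. By Lemma 3.4(2) it consists of a whiskered normal closed connected diagram $c$, with $r=r_c$, followed by a grounded diagram $\psi'$. Pair the frame with the one obtained by replacing $r$ with $y_c$ and $\psi$ with $\psi'$. This upper frame is non-extendable, by normality. Every non-extendable frame whose last active letter is a $y_c$ arises exactly once in this way.

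Associate to each frame an *underlying diagram*: perform the active letters in order from left to right, using the normal diagram of $c$ for $y_c$, and then perform $\psi$. Paired frames have the same underlying diagram.

Passing to a face at an active letter other than the last changes the underlying diagram by a nonempty sequence of right exchanges. The node $r$, or the nodes of $c'$, are moved past the later active letters, and then the new second component of the frame is normalized. Each of these exchanges involves a node that ends up in that second component.

An infinite sequence as in the statement would therefore give an infinite sequence of right exchanges. By Lemma 3.3, from some point on no two nodes in the same connected component are exchanged. Each closed component of the underlying diagram then has a fixed earliest node, its *root*.

Because $\psi$ is always grounded, a root always belongs to an active letter. So two roots are never exchanged. By Lemma 3.3 again, no pair of nodes is exchanged infinitely often. As there are only finitely many nodes, this is a contradiction. ∎

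We can now prove the proposition, which we restate.

**Proposition 4.4.** *For every path $u$, the augmentation $\mathcal K(u)\to\mathbb Z$ is a quasi-isomorphism.*

*Proof.* Filter $\mathcal K(u)$ by the total number of nodes in $(w;\phi)$, counting the nodes of $b$ for each $z_b$ or $y_b$. The part with no nodes is spanned by $(u;1_u)$ and maps isomorphically to $\mathbb Z$. We must show that the other graded pieces are exact. On them the differential is given by
$$d(r;1)=-(s(r);r),\qquad d(z_b;1)=-(1_x;b),\qquad d(y_b;1)=(m_1;m_2\cdots m_n)-(z_b;1).$$

Filter each piece further by the size of the frame. This removes the term $(z_b;1)$ from $d(y_b;1)$. It also removes the term coming from a letter $r$ whenever that term creates a closed component. What remains is the total complex of a double complex
$$\bigoplus_{(w,\psi)}\mathrm{Kos}(w,\psi).$$
Up to signs, one differential is the Koszul differential and the other is the sum of the face maps.

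The only frame of size 0 is $(u,1_u)$. For it, $M_1\to M_0$ is the identity, so its Koszul complex is exact wherever there is at least one node.

For frames of positive size, take Koszul homology first. The result is $U\oplus L$, where $U$ is the sum over the upper frames and $L$ the sum over their partners. The induced differential $\delta$ is a signed sum of face maps, and by Lemma A.1 each of these is an isomorphism.

Write the component $U\to L$ of $\delta$ as $D+N$, where $D$ collects the faces at last active letters. Then $D$ is an isomorphism. Each frame has finitely many faces, so Lemma A.2 and König's lemma show that $D^{-1}N$ is locally nilpotent. Hence $D+N$ is an isomorphism. It follows that the complex is $U\oplus\delta U$, with $\delta$ injective on $U$, and so it is exact. (This last step is the usual argument of algebraic Morse theory [19].) ∎
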